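# Convergence and quantized blow-up for one-dimensional conformal metric flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni and Zhu proved that their α-scalar curvature flow on the circle converges for α = 4, and for α = 1 under an orthogonality condition. We describe the flow for every α > 0 and every smooth initial metric. It either converges exponentially or becomes singular in finite time, and the second case is generic exactly when α < 4. Every singularity is modelled on one member of a discrete sequence of solitons. In particular, we determine the type II blow-up exponent of every periodic solution of $u_t=u^4(u_{xx}+u)$, and hence of the affine curve shortening flow of closed locally convex curves.

## 1. Introduction

The α-scalar curvature of a metric $g=\hat u^{-4}d\theta^2$ on $S^1$ is $R=\hat u^3(\alpha\hat u_{\theta\theta}+\hat u)$. Ni and Zhu [12] study the flow
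$$\partial_{\hat t}g=(\bar R-R)g,\qquad \operatorname{length}(g)=2\pi, \tag{1}$$
where $\bar R$ is the mean of $R$. Put $x=\theta/\sqrt\alpha$ and $\ell=2\pi/\sqrt\alpha$. Then (1) is the length normalization of
$$u_t=u^4(u_{xx}+u),\qquad u(\cdot,0)=u_0>0\ \text{ smooth and $\ell$-periodic}. \tag{2}$$
Every solution of (2) blows up at a finite time $T$. Throughout, $s=T-t$. The blow-up is of *type I* if $s^{1/4}u$ is bounded, and of *type II* otherwise.

If a closed locally convex curve of rotation index $m$ moves by affine curve shortening, the cube root of its curvature solves (2) with $\ell=2m\pi$, after a constant rescaling of time.

### Previous results

Ni and Zhu prove exponential $L^\infty$ convergence of (1) for α = 4, and for α = 1 when $\int u_0^{-3}e^{i\theta}d\theta=0$. The latter case is the affine flow of embedded convex curves [13, 2].

The equation $u_t=u^p(u_{xx}+u)$ has its own literature.

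- Convergence is known for highly symmetric curves and for symmetric perturbations of multiple circles [5, 6].
- For $p\ge2$, Lin, Poon and Tsai [10] show that type I solutions are asymptotically homothetic. They also obtain a cosine profile for a symmetric class of type II solutions.
- Winkler [14] studied fast blow-up and blow-up sets. Ye and Wang [15] recently obtained subsequential translator profiles, without symmetry, for related area-preserving flows.
- For $p=2$, Angenent and Velázquez [4] found the type II rate for certain symmetric data. The rate for $p>2$ is posed as a problem in [10, §4.3]. Upper estimates for $2<p\le3$ are given in [1].
- Yu and Zhao [16] list the equations for affine self-similar solutions and analyse the degenerate ones. The solitons found below belong to the nondegenerate case.

I know of no earlier determination of the type II exponent for $p=4$, even for symmetric data.

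### Results

Multiplying $u_0$ by a constant does not change the normalized flow, so we do not normalize $u_0$.

**Theorem 1.** For every α > 0 and every $u_0$, exactly one of the following holds.

**(a)** $\bar R\le1$ at all times. The flow (1) is global and converges exponentially, in every $C^j$, to a metric $U^{-4}d\theta^2$ with $R\equiv1$. Moreover $(4s)^{1/4}u\to U$ smoothly.

**(b)** $\bar R>1$ at some time. The flow (1) becomes singular in finite time, and $\bar R\to\infty$.

If α ≥ 4, then (a) always holds. If α = 1, then (a) holds if and only if $\int u_0^{-3}e^{i\theta}d\theta=0$. If α < 4, then (b) holds for an open dense set of smooth data. In fact, each family $\{u_0e^{c\cos\theta}\}_{c\in\mathbb R}$ then has at most one member in case (a).

For $0<\delta<\frac12$, define a *soliton* to be a smooth function $\psi$ on $\mathbb R$ such that
$$K:=\tfrac14-\tfrac\delta2\psi'\to0\ \text{ at }\pm\infty,\qquad \psi'^2-2\psi\psi''-4K\psi^2=1. \tag{3}$$

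**Theorem 2.** Solitons exist exactly for the values δ in a sequence $\frac12>\delta_1>\delta_2>\dots\to0$. The soliton $\psi_k$ for $\delta_k$ is unique up to translation. It can be taken odd, it has exactly $2k+1$ zeros, and its curvature $K_k$ is positive.

The main result is the following. Put $\mu_k=\frac14+\frac{\delta_k}2$.

**Theorem 3.** In case (b), $u$ extends smoothly to $t=T$ outside a nonempty finite union of disjoint closed intervals $\Sigma_i\subsetneq\mathbb R/\ell\mathbb Z$. Their lengths are $k_i\pi$, with $k_i$ positive integers. For each such interval $\Sigma=[a,a+k\pi]$:

1. As a function of the rescaled arclength $s^{-1/2}\int u^{-2}dx$ from the midpoint of Σ, the curvature $s\,u^3(u_{xx}+u)$ converges to $K_k$ in $C^\infty_{\rm loc}(\mathbb R)$ as $t\to T$.
2. At $x_j=a+(j-\frac12)\pi$, $1\le j\le k$, we have $s\,u_t/u\to\mu_k$. Uniformly for $|x-x_j|\le\pi/2$,
$$u(x,t)=u(x_j,t)\cos(x-x_j)+o(s^{-1/4}).$$
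3. As $x$ approaches Σ from outside, $u(x,T)=\operatorname{dist}(x,\Sigma)^{\frac12-\frac1{4\delta_k}+o(1)}$.

Moreover $u_0'$ changes sign at least $2\sum k_i$ times per period, and
$$\max u(\cdot,t)=(T-t)^{-\mu_k+o(1)},\qquad k=\min_i k_i .$$

Call a periodic function *unimodal* if its derivative changes sign exactly twice per period.

**Corollary 4.** If α < 4 and $u_0$ is unimodal, then (b) holds and $\max u=(T-t)^{-\mu_1+o(1)}$. If $1\le\alpha<4$, this rate holds for every solution in case (b).

Thus, under affine curve shortening, a closed locally convex curve either shrinks to a point like an $m$-fold ellipse, or has maximal curvature $(T-t)^{-3\mu_k+o(1)}$ for some $k$.

The convergence assertions of Theorem 1 overlap with the work cited above and contain both theorems of [12]. What is new is the sharp dichotomy with its generic alternative, Theorems 2 and 3, and the rate in Corollary 4. We do not remove the $o(1)$ from the exponents, and we do not claim that each $k\ge2$ is realized by a periodic solution.

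## 2. Preliminaries

We regard $u$ as a periodic function on $\mathbb R$. The *angle* of an interval is its length in $x$. Set
$$d\sigma=u^{-2}dx,\qquad \kappa=u^3(u_{xx}+u),\qquad L=\int d\sigma,\qquad Q=L\int\kappa\,d\sigma,$$
with integrals over a period. The flow (1) is recovered from $\hat u=(L/\ell)^{1/2}u$ and $d\hat t=4(\ell/L)^2dt$, and then $\bar R=Q/\ell^2$. Direct computation, as in [12], gives
$$u_t=\kappa u,\qquad \partial_t\,d\sigma=-2\kappa\,d\sigma,\qquad \kappa_t=\kappa_{\sigma\sigma}+4\kappa^2, \tag{4}$$
and the conformal covariance
$$f_{\sigma\sigma}+\kappa f=u^3\big((uf)_{xx}+uf\big).$$
So the solutions of $f_{\sigma\sigma}+\kappa f=0$ are the multiples of $\sin(x-x_0)/u$. By Wirtinger's inequality,
$$\int\kappa f^2d\sigma\le\int f_\sigma^2\,d\sigma\quad\text{if $f$ is supported in an interval of angle}\le\pi. \tag{5}$$
Covariance also shows that if $y$ is the arclength at time $t_0$, then $v=u/u(\cdot,t_0)$ solves
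$$v_t=v^4\big(v_{yy}+\kappa(y,t_0)v\big). \tag{6}$$

By the maximum principle, $u\ge\min u_0$ and $\kappa\ge-C$. Hence $e^{Ct}u$ is nondecreasing, and $u_T=\lim_{t\to T}u\in(0,\infty]$ exists pointwise. The arclength distance $d_t$ converges to $d_T(x,x')=|\int_x^{x'}u_T^{-2}|$, and $d_T\le Cd_t$. In particular $L(T)=\lim L(t)$ exists. Since $u$ is unbounded, κ is unbounded above.

The expression $(\partial_t-\partial_\sigma^2)\partial_\sigma^j\kappa$ is a linear combination of the products $\partial_\sigma^i\kappa\,\partial_\sigma^{j-i}\kappa$. So the usual Bernstein estimates hold: if $|\kappa|\le M$ on $[t-1/M,t]$, then $|\partial_\sigma^j\kappa|\le C_jM^{1+j/2}$ at time $t$.

Besides standard parabolic regularity, we use two known theorems.

**(Z) Sturm's theorem** [3, 11]. Let $w\not\equiv0$ solve $w_t=aw_{xx}+bw_x+cw$, where $\inf a>0$ and the coefficients are bounded with all derivatives. Suppose the domain is a circle, or a compact interval at whose endpoints $w$ never vanishes. Then the number of sign changes is nonincreasing. After the initial time, the number of zeros is finite and nonincreasing, and it drops at each multiple zero. If the domain is $\mathbb R$ and $w$ grows at most exponentially, its zeros are discrete after the initial time.

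**(BU) Backward uniqueness** [7]. Let $w$ be smooth on $[0,\infty)\times[-1,0]$, with $|w_t-w_{xx}|\le C(|w|+|w_x|)$ and $|w|\le Ce^{Cx^2}$. If $w(\cdot,0)=0$, then $w\equiv0$.

## 3. The curvature bound and the singular set

Introduce $K=s\kappa$, $d\xi=d\sigma/\sqrt s$ and $d\tau=dt/s$. At fixed $x$,
$$K_\tau=K_{\xi\xi}+4K^2-K,\qquad \partial_\tau\,d\xi=(\tfrac12-2K)\,d\xi. \tag{7}$$
Let $B_t(x,\rho)$ be the closed ball of ξ-radius ρ about $x$ at time $t$.

We need an elementary estimate. Suppose $V(0)\ge\varepsilon$, $|V'|\le C$ and $V\ge-\nu$, with $\nu\ge0$. For $\rho\ge1$, the tent function $f=(1-|\cdot|/\rho)_+$ satisfies
$$\int(Vf^2-f'^2)\ge c(\varepsilon,C)-2\rho\nu-2/\rho,\qquad c(\varepsilon,C)>0. \tag{8}$$

**Lemma 5.** For $t\ge T/2$ we have $-Cs\le K\le C_0$ and $|\partial_\xi^jK|\le C_j$. For each $\varepsilon>0$ there is $\rho(\varepsilon)$ such that, for $t$ near $T$, the inequality $K(x,t)\ge\varepsilon$ implies that $B_t(x,\rho(\varepsilon))$ has angle $>\pi$.

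*Proof.* We use Kaplan's eigenfunction method [9]. Let λ be the top periodic eigenvalue of $\partial_y^2+\kappa(y,t_0)$, with eigenfunction $\varphi>0$ and $\int\varphi\,dy=1$. Suppose $\lambda>0$. By (6) and Jensen's inequality, $I=\int v^{-3}\varphi\,dy$ satisfies
$$I'=-3\lambda\int v\varphi\,dy\le-3\lambda I^{-1/3},\qquad I(t_0)=1.$$
Since $I$ stays positive, $\lambda\le1/(4(T-t_0))$. Positivity of φ then gives, at every time and for all compactly supported $f$ on $\mathbb R$,
$$\int(\kappa f^2-f_\sigma^2)\,d\sigma\le\frac1{4s}\int f^2d\sigma. \tag{9}$$

Let $M$ be the maximum of κ up to time $t$, attained at $(x_0,t_0)$, and suppose $M$ is large. By the Bernstein estimate, (8) applies to $V=\kappa(\cdot,t_0)/M$ in the variable $\sqrt M\sigma$, with $\nu=C/M$. Taking ρ large and fixed, (9) gives $M\le C/(T-t_0)\le C/(T-t)$. The derivative bounds follow from the Bernstein estimates.

The last assertion follows from (5) and (8), with $V=K$ and $\nu=Cs$. ∎

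The next lemma is in the spirit of Giga and Kohn [8]. Put $\varepsilon_0=1/32$.

**Lemma 6.** There is $\rho_0$ with the following property. If $t_0\ge T/2$ and $K(\cdot,t_0)<\varepsilon_0$ on $B_{t_0}(x_0,\rho_0)$, then $\kappa(x_0,t)\le1/(T-t_0)$ for all $t\in[t_0,T)$.

*Proof.* Measure τ from $t_0$ and ξ from $x_0$. On $|\xi|\le\rho_0+2\tau$ let $H=a+b$, where
$$a=\varepsilon_0(2e^{-\tau}-e^{-2\tau})\le\varepsilon_0,\qquad b=2C_0e^{-\rho_0-2\tau}\cosh\xi\le2C_0.$$
Then $K<H$ on the parabolic boundary. At a first time of contact we have $K\le H$, so
$$\operatorname{sgn}(\xi)\,\xi_\tau=\operatorname{sgn}(\xi)\int_0^\xi(\tfrac12-2K)\ge\tfrac14|\xi|-4C_0 .$$
Differentiating in τ at fixed $x$, we get
$$\begin{aligned}H_\tau-H_{\xi\xi}+H-4H^2&=(a'+a-4a^2)+b\,(\xi_\tau\tanh\xi-2-8a-4b)\\&\ge\tfrac1{64}e^{-2\tau}+b\,\big(\tfrac14\xi\tanh\xi-3-12C_0\big).\end{aligned}$$
The last bracket is positive outside a bounded range of ξ depending only on $C_0$. Inside that range, the last term is at least $-C(C_0)e^{-\rho_0-2\tau}$. For large $\rho_0$ the whole expression is therefore positive, which contradicts (7) at the point of contact.

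Hence $K(x_0,t)\le(2\varepsilon_0+2C_0e^{-\rho_0})e^{-\tau}\le e^{-\tau}$, which is the claim. ∎

From now on we consider only times so close to $T$ that Lemma 5 applies with $\varepsilon=\varepsilon_0$. Call $x$ *good at time $t$* if $K(\cdot,t)<\varepsilon_0$ on $B_t(x,\rho_0)$. Call it *regular* if it is good at some time, and *singular* otherwise. The regular set is open. By Lemma 6, $u$ is locally bounded on it, and so extends smoothly to $t=T$ there.

With $\rho_1=\rho_0+\rho(\varepsilon_0)$, Lemma 5 gives
$$B_t(x,\rho_1)\text{ has angle}\le\pi\ \Longrightarrow\ x\text{ is good at time }t. \tag{10}$$
Put $D=2\rho_1\lceil\ell/\pi\rceil$. By (10) and the pigeonhole principle,
$$\text{an interval of angle}\le\ell\text{ and $\xi$-length}\ge D\text{ contains a regular point.} \tag{11}$$

**Lemma 7.** If $L(T)=0$, then $L\le D\sqrt s$. If $L(T)>0$, the singular set in $\mathbb R/\ell\mathbb Z$ is a nonempty finite union of disjoint closed intervals. Each is a maximal interval of $d_T$-length zero, has angle in $[\pi,\ell)$, and has ξ-length less than $D$ at all times near $T$.

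*Proof.* A nondegenerate closed interval of $d_T$-length zero contains no regular point. With (11), this proves the first claim and the bound on ξ-length.

Let $L(T)>0$. Singular points exist because $u$ is unbounded. If $x$ is singular, then by (10) the compact interval $\{d_T(x,\cdot)\le C\rho_1\sqrt s\}$ has angle $>\pi$ for all small $s$. So the interval $\{d_T(x,\cdot)=0\}$ has angle at least π, and consists of singular points. Its angle is less than ℓ because $L(T)>0$. Two such intervals are equal or disjoint, so there are finitely many per period. ∎

## 4. The dichotomy

By (4),
$$(L^2)_t=-4Q,\qquad Q_t=2L\int(\kappa-\bar\kappa)^2d\sigma\ge0 .$$

**Suppose $L(T)>0$.** Then the normalized time $\int_0^T4(\ell/L)^2dt$ is finite. At each time near $T$ there is a point with $K\ge\varepsilon_0$. Lemma 5 gives $\int\kappa\,d\sigma\ge cs^{-1/2}-C$, so $\bar R\to\infty$. This is case (b).

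**Suppose $L(T)=0$.** Then $D^2s\ge L^2=4\int_t^TQ\ge4sQ(t)$. So $Q$ increases to a limit $Q_\infty\in(0,\infty)$. It follows that $\tilde L:=L/\sqrt s\to2\sqrt{Q_\infty}$ and $\bar K=Q/\tilde L^2\to\frac14$.

Let $q=K-\bar K$, and let $\|q\|$ be its $L^2(d\xi)$ norm over a period. Then $Q_\tau=2\tilde L\|q\|^2$. Thus $\|q\|^2$ is integrable in τ. Its τ-derivative is bounded by Lemma 5, so $\|q\|\to0$. We claim that
$$|Q-\ell^2|\le C\|q\|^2\quad\text{for large }\tau. \tag{12}$$

Put $\omega=\bar K^{1/2}$, so that $\omega\tilde L=\sqrt Q$. For a nonzero solution of $f_{\xi\xi}+Kf=0$, write $f=r\sin\vartheta$ and $f_\xi=\omega r\cos\vartheta$. Then
$$\vartheta_\xi=\omega+\omega^{-1}q\sin^2\vartheta .$$
The zeros of $f$ are π apart in $x$, so the mean increase of ϑ per period is ℓ. Hence $\sqrt Q=\ell+O(\|q\|)$. There are now two cases.

- If $\ell\in\pi\mathbb Z$, every $f$ is periodic or antiperiodic. The increase over a period is then exactly ℓ for each initial value $\vartheta_0$, so
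$$\ell=\sqrt Q+\omega^{-1}\int q\sin^2(\vartheta_0+\omega\xi)\,d\xi+O(\|q\|^2).$$
Adding the cases $\vartheta_0=0$ and $\vartheta_0=\pi/2$, and using $\int q\,d\xi=0$, gives (12).
- If $\ell\notin\pi\mathbb Z$, we use that the monodromy matrix has trace $2\cos\ell$. Expanding the trace in $q$ gives
$$2\cos\ell=2\cos\sqrt Q-\omega^{-1}\sin\sqrt Q\int q\,d\xi+O(\|q\|^2).$$
The linear term vanishes and $\sin\ell\neq0$, so (12) follows.

Thus $Q\uparrow\ell^2$ and $(\ell^2-Q)_\tau\le-c(\ell^2-Q)$. So $\int_\tau^\infty\|q\|^2$ decays exponentially. Interpolating with the bounds of Lemma 5, first in τ and then in ξ, shows that every $\sup|\partial_\xi^jq|$ decays exponentially.

Finally, $\partial_\tau\log\hat u=q$, $\partial_x=(\tilde L/\ell)\hat u^{-2}\partial_\xi$, and $d\hat t/d\tau\to1$. By induction on $j$, $\log\hat u$ converges exponentially in $C^j$. The limit has $R\equiv1$, and $(4s)^{1/4}u/\hat u=(2\ell/\tilde L)^{1/2}\to1$. This is case (a).

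## 5. Proof of Theorem 2

In this section we also allow $\delta=\frac12$. Put $z=\psi'$ and $\chi=\psi''+2K\psi$. The differential equation in (3) says $z^2-2\psi\chi=1$. The zeros of ψ are simple, so differentiating gives $\chi'=-2Kz$.

Set $h=\chi+\psi/2$ and $e=\chi-\psi/2$. The equation becomes the system
$$h'=\delta z^2,\qquad e'=-z+\delta z^2,\qquad z'=e+\delta z(h-e)$$
on the hyperboloid $z^2+e^2=1+h^2$. With $r=\sqrt{1+h^2}$, $z=r\cos\vartheta$ and $e=-r\sin\vartheta$, this reads
$$h'=\delta r^2\cos^2\vartheta,\qquad \vartheta'=1-\delta\cos\vartheta\,(r+h\sin\vartheta). \tag{13}$$
The lines $\cos\vartheta=0$ are crossed only upward, and transversally. Hence $h$ is strictly increasing along every orbit.

**Step 1: the outgoing orbit.** We show that exactly one orbit has $z\to1/(2\delta)$ at $+\infty$. Where $\psi,z>0$,
$$\frac{dz}{d\psi}=F(\psi,z):=\frac{z^2-1}{2\psi z}+\psi\Big(\delta-\frac1{2z}\Big).$$
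Since $F_z>0$, the distance between two solutions is nondecreasing. This proves uniqueness.

We have $F\le0$ at $z=1$ and $F\ge0$ at $z=1/(2\delta)$. So the strip between these values is invariant for decreasing ψ. A limit of the solutions with $z(n)=1$, as $n\to\infty$, is a solution $Z_\delta$ that stays in the strip for all $\psi\ge1$.

Any solution that stays in the strip tends to $1/(2\delta)$, because $F\le-1$ when $1\le z\le1/(2\delta)-\varepsilon$ and ψ is large. This proves existence. Uniqueness and compactness show that $Z_\delta(1)$ is continuous in δ.

On this orbit $h\to\infty$. Normalize ϑ so that $|\vartheta|<\pi/2$ on the part just constructed. Then $\vartheta\to\pi/2$ from below, and $\vartheta<\pi/2$ on the whole orbit.

Followed backward, the orbit reaches $h=0$. Otherwise it would stay in a compact part of the hyperboloid, and $h$ would be constant along an orbit in its backward limit set. Let $\Theta(\delta)$ be the value of ϑ at $h=0$. By continuous dependence and the strict monotonicity of $h$, Θ is continuous. For $\delta=\frac12$ the orbit is $\psi(\xi)=\xi$, so $\Theta(\frac12)=0$.

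**Step 2: monotonicity.** The quantity $W=\int_0^\vartheta\cos^2$ is a strictly increasing function of ϑ. By (13), along the outgoing orbit it is a $C^1$ function $W_\delta(h)$, with
$$\frac{dW_\delta}{dh}=\frac1{r^2}\Big(\frac1\delta-\cos\vartheta\,(r+h\sin\vartheta)\Big). \tag{14}$$
Let $\delta<\tilde\delta$. Since $r\cos\vartheta\to1/(2\delta)$, we have $W_\delta<W_{\tilde\delta}$ for large $h$. By (14), $W_\delta-W_{\tilde\delta}$ has positive derivative at each of its zeros. So it has no largest zero, and therefore no zero, in $[0,\infty)$. Hence Θ is strictly increasing.

Integrating (14) over $[0,1]$ gives $W_\delta(0)\le C-1/(2\delta)$. So $\Theta\to-\infty$ as $\delta\to0$. For each $k\ge1$ there is thus a unique $\delta_k$ with $\Theta(\delta_k)=-k\pi$, and $\frac12>\delta_k\downarrow0$.

**Step 3: solitons.** If ψ is a soliton, so is $-\psi(-\xi)$. Both lie on the outgoing orbit, so ψ is odd after a translation. At its centre $h=e=0$, and therefore $\Theta(\delta)\in\pi\mathbb Z$. Conversely, if $\Theta(\delta)\in\pi\mathbb Z$, then $\psi=\psi''=0$ where $h=0$. The outgoing solution is then odd about that point, and so is a soliton.

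Along $\psi_k$, the angle ϑ runs from $-2k\pi-\frac\pi2$ to $\frac\pi2$ and stays strictly between these values. So $\psi_k$ has exactly $2k$ critical points. At each of them (3) gives $\psi\psi''<0$, so it is a positive maximum or a negative minimum. Since $\psi_k\to\pm\infty$ at $\pm\infty$, there are exactly $2k+1$ zeros. Also
$$\psi_k'>0\quad\text{at and to the left of the first zero}. \tag{15}$$

Finally, $\chi'=-2Kz$ is equivalent to $K''=\delta\psi K'+K-4K^2$. This rules out a negative minimum of $K$, so $K\ge0$. If $K$ vanished somewhere, ODE uniqueness would give $K\equiv0$, and ψ would have no critical point. Hence $K_k>0$. ∎

## 6. Every blow-up limit is a soliton

Assume $L(T)>0$. Fix a singular interval and translate it to $\Sigma=[x_-,0]$. Define
$$\phi=\tfrac12u^{-2}\sin2x,\qquad\text{so that}\qquad\phi_\sigma=\cos2x-\frac{u_x}u\sin2x. \tag{16}$$
The function φ is the product of two solutions of $f_{\sigma\sigma}+\kappa f=0$ with Wronskian 1. Together with (4), this gives
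$$\phi_t=-2\kappa\phi,\qquad \phi_{\sigma\sigma\sigma}+4\kappa\phi_\sigma+2\kappa_\sigma\phi=0,\qquad \phi_\sigma^2-2\phi\phi_{\sigma\sigma}-4\kappa\phi^2=1. \tag{17}$$
The first identity implies $(\phi_\sigma)_t=-2\kappa_\sigma\phi$. By the second identity and (4), both $\phi_\sigma$ and $1-4s\kappa$ solve the linear equation
$$J_t=J_{\sigma\sigma}+4\kappa J. \tag{18}$$
On a soliton these two solutions are proportional. We use (Z) to make them proportional at the final time of a blow-up limit. We then use (BU), as in [7], to carry this back to earlier times.

### 6.1 Compactness

Let $s_n\to0$ and $u_n(x,t)=s_n^{1/4}u(x,T+s_nt)$. These solve (2) and blow up at $t=0$. The corresponding functions (16) are $\phi_n=\phi/\sqrt{s_n}$.

As space coordinate we use the arclength $y$ of $u_n(\cdot,-1)$, measured from $x=0$. In this coordinate $\Sigma\subset[-D,0]$. Put $v_n=u_n/u_n(\cdot,-1)$.

By Lemma 5 and (6), a subsequence of $v_n$ converges in $C^\infty_{\rm loc}(\mathbb R\times(-\infty,0))$ to a solution $v$ with curvature $\kappa\ge0$. On compact time intervals, $v$, $1/v$ and all their derivatives are bounded. Write $K_\infty=\kappa(\cdot,-1)$. Since $x=0$ is never good, $K_\infty\not\equiv0$.

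For each fixed $A$, the set $\{|y|\le A\}\setminus\Sigma$ lies in $\{0<d_T(\cdot,\Sigma)\le CA\sqrt{s_n}\}$. So **its total angle tends to zero**. This has three consequences.

First, Lemma 5 gives $K_\infty(y)\le\varepsilon$ for $|y|>D+\rho(\varepsilon)$. So $K_\infty\to0$ at $\pm\infty$.

Second, let $Y=D+\rho_1$. By (10) and Lemma 6, for large $n$ we have $\kappa_n\le1$ on any compact subset of $\{|y|>Y\}$, for $-1\le t<0$. Thus (6) is uniformly parabolic there up to $t=0$, and $1\le v\le \exp(1)$. Call $E_\pm=\{\pm y\ge Y+1\}$ the *ends*. By interior estimates, the convergence is locally smooth on $E_\pm\times[-1,0]$, and all derivatives of $v$ are bounded there.

Third, (5) holds in the limit for every $f$ compactly supported in $\{y\ge Y\}$ or in $\{y\le-Y\}$. Let $f$ rise from 0 to 1 on $Y\le|y|\le Y+1$, and cut it off slowly near infinity. Since $\kappa\ge0$, we obtain
$$\int_{E_\pm}\kappa\,d\sigma\le C\qquad(-1\le t\le0). \tag{19}$$

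### 6.2 Rigidity

**Lemma 8.** Suppose there are $a_n>0$ such that, on one end, $a_n\phi_n(\cdot,0)$ converges locally uniformly to a nonzero affine function of the time-zero arclength. Then:

- $a_n$ converges to a number $a\in(0,\infty)$;
- $(\phi_n,\kappa_n)(\cdot,-1)$ converges in $C^\infty_{\rm loc}$ to a translate of $(\psi_k,K_k)$ for some $k\ge1$;
- $\partial_\sigma\phi_n(\cdot,0)\to1/(2\delta_k)$ on both ends.

*Proof.* We have $\phi_n(y,t)=v_n^{-2}\phi_n(y,-1)$. So $a_n\phi_n(\cdot,-1)$ converges locally uniformly on the given end. It solves the linear third-order ODE in (17), whose coefficients converge smoothly. Hence it converges in $C^\infty_{\rm loc}(\mathbb R)$.

Let $\Psi(y,t)\not\equiv0$ be the limit of $a_n\phi_n$. The last identity in (17) shows that $a_n$ converges to some $a\in[0,\infty)$. The limit Ψ satisfies (17) with $a^2$ in place of 1. The ODE has bounded coefficients, so Ψ and its derivatives grow at most exponentially in $y$.

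Let $c$ be the constant value of $\Psi_\sigma(\cdot,0)$ on the given end. Then
$$J=\Psi_\sigma-c(1+4t\kappa)$$
solves (18) and vanishes on that end at $t=0$. Use as coordinate the time-$t$ arclength σ from the endpoint of the end. Equation (18) becomes
$$J_t=J_{\sigma\sigma}+\Big(2\int_0^\sigma\kappa\Big)J_\sigma+4\kappa J$$
on a half-line, and its coefficients are bounded by (19). By (BU), $J=0$ on the end for $-1\le t\le0$. By (Z), $J\equiv0$ on $\mathbb R\times[-1,0)$.

At $t=-1$ this says $\Psi'=c(1-4K_\infty)$. If $c=0$, then $\Psi(\cdot,-1)$ is a nonzero constant, and (17) makes $K_\infty$ constant. This is impossible by §6.1. So $c\ne0$. Since $\Psi'\to c$ at $\pm\infty$, the function $\Psi(\cdot,-1)$ changes sign.

Suppose $a=0$. Then $\Psi'=0$ at every zero of Ψ, and $\Psi''\ne0$ there by ODE uniqueness. So Ψ could not change sign. Hence $a>0$.

Let $\psi=\Psi(\cdot,-1)/a$. By (16), $\psi'(0)=1$, and $\psi\ge0$ for $y>0$. So $c>0$, and ψ satisfies (3) with $K=K_\infty$ and $\delta=a/(2c)$. From $K_\infty(0)\ge0$ we get $\delta\le\frac12$. The value $\delta=\frac12$ is excluded, because its outgoing orbit has $K\equiv0$. Theorem 2 now gives the second assertion. The third follows from $J=0$ at $t=0$ on both ends. ∎

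### 6.3 The final profile

**Lemma 9.** Every sequence $s_n\to0$ has a subsequence satisfying the hypothesis of Lemma 8.

*Proof.* Choose $\eta\in(0,\pi/4)$ so that $I_-=[x_--\eta,x_-)$ and $I_+=(0,\eta]$ consist of regular points.

Suppose $\phi_\sigma(\cdot,T)$ is constant on one of $I_\pm$. Then $\phi(\cdot,T)$ is a nonzero affine function of arclength there. We choose $a_n$ to normalize the two coefficients of $\phi_n(\cdot,0)$ and pass to a subsequence. So we may assume that $\phi_\sigma(\cdot,T)$ is constant on neither interval.

*A uniform bound on sign changes.* For a unit vector $(A,B)$, let $J=A\phi_\sigma+B(1-4s\kappa)$. There are points $b_\pm\in I_\pm$ with $J(b_\pm,T)\ne0$. By (Z) there is $t'<T$ such that $J\ne0$ on $\{b_\pm\}\times[t',T]$, and $J(\cdot,t')$ has only simple zeros in $[b_-,b_+]$.

Both properties, and the number of these zeros, persist for nearby $(A,B)$. By (Z), this number bounds the number of sign changes of $J(\cdot,T)$ on $(0,b_+)$. Compactness of the unit circle then gives one bound $N$, valid for all $(A,B)$ on a fixed right neighbourhood of 0.

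Write $\Phi(\sigma)=\phi(x,T)$, where $\sigma=d_T(0,x)$ and $x\in I_+$. Then $\Phi>0$ and $\Phi(0+)=0$. We have shown that, for some $\sigma_0>0$,
$$\Phi'-c\ \text{ changes sign at most $N$ times on }(0,\sigma_0),\ \text{ for every }c\in\mathbb R. \tag{20}$$
Hence $\beta=\lim_{\sigma\to0}\Phi'$ exists in $[-\infty,\infty]$.

If $\beta<1$, then (16) gives $(\log u_T)_x\ge c/x$ near 0, for some $c>0$. This contradicts $u_T\ge\min u_0$.

If $1\le\beta<\infty$, then $\Phi(\sqrt{s_n}\,\sigma)/\sqrt{s_n}\to\beta\sigma$. So the hypothesis of Lemma 8 holds on $E_+$ with $a_n=1$.

*Exclusion of $\beta=\infty$.* In this case $\gamma(\sigma)=\sigma/\Phi(\sigma)$ tends to 0 as $\sigma\to0$. By (20) and Rolle's theorem, the bounded function γ crosses each level at most $N+1$ times. So it has finite total variation on $(0,\sigma_0)$. On the other hand,
$$\int_0\gamma\,\frac{d\sigma}\sigma=\int_0\frac{d\sigma}\Phi=\int_0\frac{2\,dx}{\sin2x}=\infty .$$
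Fix $n\ge2$ and divide $(0,\sigma_0)$ into consecutive intervals of the form $[r/n,nr]$. The oscillations of γ on these intervals have finite sum, while its maxima have infinite sum. So there is $r_n<1/n$ with
$$\operatorname{osc}\gamma\le\tfrac1n\max\gamma\quad\text{on }[r_n/n,\,nr_n].$$

Now blow up along the new sequence $s_n=r_n^2$, with $a_n=\gamma(r_n)$. Locally uniformly on $(0,\infty)$,
$$a_n\frac{\Phi(r_n\sigma)}{r_n}=\sigma\,\frac{\gamma(r_n)}{\gamma(r_n\sigma)}\to\sigma .$$
Lemma 8 applies along a subsequence and says that $a_n$ has a positive limit. But $a_n\to0$, a contradiction. ∎

## 7. Proof of Theorem 3

**Uniqueness of the limit.** By Lemmas 8 and 9, every sequence $t_n\to T$ has a subsequence along which $(\phi/\sqrt s,K)$, as functions of ξ, converge to a translate of some $(\psi_k,K_k)$.

The zeros of φ are the points of $\frac\pi2\mathbb Z$. Those in Σ stay in $-D\le\xi\le0$. The others have positive $d_T$-distance from Σ, so they escape to infinity. The zeros of $\psi_k$ are simple. Therefore Σ contains exactly $2k+1$ points of $\frac\pi2\mathbb Z$, and the last zero of the limit is at $\xi=0$.

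This determines both $k$ and the translation. So the convergence holds as $t\to T$, and $x_-\le-k\pi$.

**The length of Σ.** Suppose $x_-<-k\pi$, and let $\lambda(\tau)\in(0,D)$ be the ξ-length of $[x_-,-k\pi]$. The point $-k\pi$ converges to the first zero of the limit. Since $\frac12-2K_k=\delta_k\psi_k'$, (7) and (15) give $\lambda'\ge c\lambda$ for large τ, with $c>0$. This contradicts $\lambda<D$.

Hence $\Sigma=[-k\pi,0]$. Its midpoint corresponds to the middle zero of $\psi_k$, which proves assertion 1.

**Rates and profile.** By (16), $\phi_\sigma=-1$ at the points $x_j$, and $\phi_\sigma=1$ on $\Sigma\cap\pi\mathbb Z$. So $s\,u_t/u=K$ tends to $\frac14+\frac{\delta_k}2$ at the former points and to $\frac14-\frac{\delta_k}2$ at the latter. Integrating,
$$u(x_j,t)=s^{-\mu_k+o(1)},\qquad u=o(s^{-1/4})\ \text{ on }\Sigma\cap\pi\mathbb Z .$$

Let $G=u_{xx}+u=\kappa u^{-3}\ge-C$. Integration by parts gives
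$$\int_{|x-x_j|\le\pi/2}G\cos(x-x_j)\,dx=u(x_j-\tfrac\pi2,t)+u(x_j+\tfrac\pi2,t)=o(s^{-1/4}).$$
Since $G\ge-C$, the same bound holds with $|G|$ in place of $G$.

The function $w=u-u(x_j,t)\cos(x-x_j)$ solves $w_{xx}+w=G$. It vanishes at $x_j$ and is $o(s^{-1/4})$ at $x_j\pm\frac\pi2$. On each of the two half-intervals, the Dirichlet Green function of $\partial_x^2+1$ with pole $x'$ is bounded in absolute value by $\cos(x'-x_j)$. So $w=o(s^{-1/4})$ uniformly, which proves assertion 2.

On the short intervals $I_\pm$, the inequality $u_{xx}+u\ge-C$ and the maximum principle give $u=o(s^{-1/4})$. Away from the singular intervals $u$ is bounded. Since $\mu_k>\frac14$ and $\mu_k$ decreases in $k$, the formula for $\max u$ follows.

Near $T$, assertion 2 shows that $u_x$ changes sign at least $2\sum k_i$ times per period. By (Z) applied to $u_x$, so does $u_0'$.

**The final profile.** Let $x_n$ approach Σ from outside. At a fixed time near $T$, the ξ-distance from $x_n$ to 0 is less than $D$ for large $n$. For fixed $n$, it tends to infinity as $t\to T$. So we can choose $s_n\to0$ such that this distance equals $Y+1$ at time $T-s_n$.

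By Lemmas 8 and 9, $\phi_\sigma(x_n,T)\to1/(2\delta_k)$ along a subsequence. The sequence $x_n$ was arbitrary, so $\phi_\sigma(\cdot,T)\to1/(2\delta_k)$ on both sides of Σ. By (16),
$$\frac{d\log u_T}{d\log\operatorname{dist}(x,\Sigma)}\to\frac12-\frac1{4\delta_k}.$$
This proves assertion 3. ∎

## 8. Completion of Theorem 1 and Corollary 4

**The case α ≥ 4.** Here $\ell\le\pi$, so Lemma 7 rules out $L(T)>0$.

**The case α = 1.** Here $\ell=2\pi$, and $\int u^{-3}e^{ix}dx$ is conserved by (2). By dominated convergence it equals $\int u_T^{-3}e^{ix}dx$. In case (a) this is zero. In case (b), Theorem 3 allows only one singular interval, of length π. Then $u_T^{-3}$ is positive on an open half-circle and vanishes almost everywhere outside it, so the integral is nonzero.

**The case α < 4.** Case (b) is an open condition, because it is equivalent to $\bar R>1$ at some time. The assertion about the families $u_0e^{c\cos\theta}$, and hence density, follows from the next lemma.

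**Lemma 10.** Let $\ell>\pi$. If the initial ratio of two solutions $u_1,u_2$ of (2) is unimodal, they are not both in case (a).

*Proof.* Suppose they are. Multiply one initial datum by a constant so that the blow-up times agree. By (Z), at every time $u_1-u_2$ is not identically zero and changes sign at most twice per period.

The limits $U_i=\lim(4s)^{1/4}u_i$ satisfy $U^3(U_{xx}+U)=1$ and $\int U^{-2}dx=\ell$. The equation implies $(U^2)'''+4(U^2)'=0$. So each $U_i$ is π-periodic, and equals 1 unless $\ell\in\pi\mathbb Z$. If $U_1\ne U_2$, then $\ell=m\pi$ with $m\ge2$. The integral condition then forces $U_1-U_2$ to change sign at least $2m\ge4$ times, a contradiction. Hence $U_1=U_2=U$.

Use the coordinate $dy=U^{-2}dx$, which also has period ℓ. By covariance, $V_i=(4s)^{1/4}u_i/U$ solves $4V_\tau=V^4(V_{yy}+V)-V$, and $V_i\to1$ smoothly. So $w=V_1-V_2$ tends to 0 and solves
$$w_\tau=aw_{yy}+bw,\qquad a\to\tfrac14,\quad b\to1\quad\text{smoothly}.$$

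Let Π be the $L^2$ projection onto $\mathcal P=\operatorname{span}\{1,\cos\frac{2\pi y}\ell,\sin\frac{2\pi y}\ell\}$. We claim that for all periodic $f$,
$$\Big|\int wf\,dy\Big|\le C\|f\|_{C^2}\|\Pi w\|, \tag{21}$$
where $C$ depends only on ℓ.

This is clear if $w$ has one sign. Otherwise $w$ changes sign at two points $y_1,y_2$. For a suitable choice of sign,
$$P=\pm\sin\frac{\pi(y-y_1)}\ell\,\sin\frac{\pi(y-y_2)}\ell\in\mathcal P$$
satisfies $wP\ge0$. Identify $\mathcal P$ with the affine functions on a round circle. Linear interpolation along the chord gives $P_1\in\mathcal P$ that agrees with $f$ at $y_1$ and $y_2$, with $\|P_1\|\le C\|f\|_{C^1}$. Then $|f-P_1|\le C\|f\|_{C^2}|P|$. Hence
$$\Big|\int wf\Big|\le\Big|\int wP_1\Big|+C\|f\|_{C^2}\int wP,$$
which proves (21). In particular $\Pi w\ne0$.

The eigenvalues of $\frac14\partial_y^2+1$ on $\mathcal P$ are $1$ and $1-\pi^2/\ell^2>0$. Integrating by parts and applying (21) to the error terms, we get
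$$\frac d{d\tau}\|\Pi w\|^2\ge2\big(1-\pi^2/\ell^2-o(1)\big)\|\Pi w\|^2 .$$
This contradicts $w\to0$. ∎

This completes the proof of Theorem 1.

*Proof of Corollary 4.* Constant initial data are in case (a). So by Lemma 10, a unimodal $u_0$ is in case (b) when α < 4. Theorem 3 then gives $\sum k_i=1$. If $1\le\alpha<4$, the same conclusion follows from $\sum k_i\pi<\ell\le2\pi$. ∎
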